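\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\DD}{\mathrm D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tp}{\tilde\psi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\textbf{Global well-posedness with and without vacuum for the one-dimensional stochastic Quantum-Navier-Stokes equations}}
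\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stochastically forced Quantum-Navier-Stokes equations on the circle, with viscosity $\rho^\alpha$ and pressure $\rho^\gamma$. Global well-posedness is known for $0\le\alpha\le\frac12$, where the density stays positive. We prove that for every $\alpha\ge\frac52$, with additive noise and $\gamma>\frac54$, the system written for a wave function has a unique global strong solution for arbitrary $H^2$ data, vacuum being allowed. The exponent $\frac52$ is optimal: uniqueness fails for $\frac94<\alpha<\frac52$. For solutions with positive density we show that the critical exponent is $1$. They are global if $\alpha<1$, and they can reach vacuum for every $\alpha>1$. If $\alpha>\frac74$, a non-degenerate additive noise produces vacuum with positive probability from every initial datum.
\end{abstract}
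{\small\textbf{Key words and phrases:} Stochastic compressible fluids; Quantum-Navier-Stokes equations; Vacuum; Global well-posedness.}

\section{Introduction}
On the flat torus $\T=\R/\mathbb Z$ we consider the system
\begin{equation}\label{qns}
\begin{cases}
\dd\rho+\partial_x(\rho u)\,\dd t=0,\\
\dd(\rho u)+\partial_x(\rho u^2+p)\,\dd t=\Big[\partial_x(\mu\,\partial_xu)+\rho\,\partial_x\Big(\dfrac{\partial_{xx}\sqrt\rho}{\sqrt\rho}\Big)\Big]\dd t+\mathbb G(\rho,\rho u)\,\dd W
\end{cases}
\end{equation}
for a density $\rho$ and a velocity $u$, with random initial values $(\rho_0,u_0)$. The pressure and the viscosity are
\[
p=\rho^\gamma,\quad\gamma>1,\qquad\mu=\rho^\alpha,\quad\alpha\ge0 .
\]
This is the Navier-Stokes-Korteweg system with capillarity proportional to $1/\rho$. Without viscosity and noise it is the hydrodynamic form of a nonlinear Schr\"odinger equation, a link exploited in \cite{AM,AMZ} to treat flows with vacuum.

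Donatelli, Pescatore and Spirito \cite{DPS} proved that \eqref{qns} is locally well posed for all $\alpha\ge0$, and globally well posed for $\alpha\le\frac12$. As in the work of Mellet and Vasseur \cite{MV} on the Navier-Stokes equations, this is the range in which the Bresch-Desjardins (BD) entropy \cite{BD} excludes vacuum. Pescatore \cite{P1} treated general capillarity coefficients; for \eqref{qns} his condition is again $\alpha\le\frac12$. He reached $\alpha\le\frac23$ in the deterministic case after adding a friction term \cite{P2}. For $\frac12<\alpha\le1$ there are global weak solutions, which are not known to be unique \cite{DPS2}; see also \cite{GL,ABS}. Other results on global strong solutions require an algebraic relation between viscosity and capillarity \cite{CH,BH}. For $\alpha>\frac32$ the BD dissipation has no sign, and we know of no global result for large data.

In this paper we extend global existence and uniqueness to
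\[
\alpha\in[0,1)\cup[\tfrac52,\infty),
\]
and we show that neither threshold can be moved. Our main result concerns the second range, where we assume that the noise is additive and $\gamma>\frac54$. There the solution of \cite{DPS} is not global in general, since it may reach vacuum. We rewrite \eqref{qns} as a nonlocal quasilinear Schr\"odinger equation that remains meaningful where the density vanishes. We prove that this equation has a unique global strong solution for all $H^2$ data (Theorem \ref{thm:wave}), and that uniqueness fails immediately below $\frac52$ (Theorem \ref{thm:nonuniq}). In the first range vacuum never appears, also for multiplicative noise (Theorem \ref{thm:global}), whereas it can appear for every $\alpha>1$ (Theorem \ref{thm:vacuum}). We do not decide whether vacuum can form when $\alpha=1$.

Schr\"odinger representations of viscous flows have been written down formally in the physics literature \cite{No,SST}. Our estimates use a compensated energy in the spirit of \cite{SK}, and the short-time Strichartz estimate of \cite{BGT}, summed over time intervals as in \cite{KT}. For $\alpha<1$ we use two effective velocities, a device that we take from \cite{BH}, and we combine them with an obstacle problem of taut string type.

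Section 2 contains the definitions and the statements. Section 3 gives a continuation criterion and the proof of Theorem \ref{thm:global}. Theorems \ref{thm:wave}, \ref{thm:nonuniq} and \ref{thm:vacuum} are proved in Sections 4, 5 and 6. Three auxiliary lemmas are collected in the Appendix.

\section{Main results}
\subsection{Preliminaries}
Integrals without limits are over $\T$, $\|\cdot\|_p$ is the norm of $L^p(\T)$, and the subscripts $x,t$ denote derivatives. We write $f\lesssim g$ for $f\le Cg$, and $f\simeq g$ if also $g\lesssim f$. We identify $\mathbb C$ with $\R^2$, so that $y\cdot y'=\Re(\bar yy')$. By $\partial_x^{-1}f$ we mean the mean-zero primitive of $f-\int f$. Throughout,
\[
\kappa=\frac1{\sqrt2},\qquad\nu=\frac\mu\rho=\rho^{\alpha-1},\qquad q=(\log\rho)_x,\qquad H(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad h=H' .
\]
The quantum term in \eqref{qns} equals $\kappa^2(\rho q_x)_x$.

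We fix a stochastic basis $(\Omega,\mathfrak F,(\mathfrak F_t),\mathbb P)$ satisfying the usual conditions, independent $(\mathfrak F_t)$-Brownian motions $W_k$, and an integer $s\ge4$. The force is $\mathbb G\,\dd W=\sum_kG_k(x,\rho,\rho u)\,\dd W_k$, where the $G_k$ are of class $C^s$ and, for every $M$,
\begin{equation}\label{noise}
|G_k(x,\rho,m)|\le g_k(\rho+|m|),\qquad|\partial^lG_k|\le C_Mg_k\quad(1\le l\le s,\ \rho\le M),\qquad\sum_kg_k<\infty .
\end{equation}
These conditions are implied by those of \cite{DPS}. We set $F_k=G_k/\rho$ and $\mathbb F=\mathbb G/\rho$. The noise is \emph{additive} if $F_k=F_k(x)$ and $\sum_k\|F_k\|_{H^{s+2}}<\infty$; this includes $\mathbb G=0$. In that case
\[
\cN(t,x)=\sum_kF_k(x)W_k(t)
\]
has continuous paths in $H^{s+2}\subset C^4$. An additive noise is \emph{non-degenerate} if the $F_k$ span a dense subspace of $H^{s+2}$.

For additive noise we introduce the unknowns $\psi(t,x)\in\mathbb C$ and $\vt(t)\in\R$. Put $N=\cN+\vt$ and $\DD=\partial_x+i\kappa N$, and define the real quantities $\rho,q,u,E,V$ by
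\[
\rho=|\psi|^2,\qquad\frac q2+i\kappa u=\frac{\DD\psi}\psi,\qquad E=\nu qu_x,\qquad V=\partial_x^{-1}E .
\]
Expressions with $\psi$ in a denominator are set equal to zero on $\{\psi=0\}$. The \emph{wave system} is
\begin{equation}\label{wave}
\psi_t=i\kappa\big(\DD^2\psi-h(\rho)\psi+(\nu u_x+V)\psi\big),\qquad\dot\vt=\int E .
\end{equation}
Suppose that $\psi\ne0$ and divide the first equation by $\psi$. The real part is the continuity equation. The $x$-derivative of the imaginary part is
\[
(u-\cN)_t+uu_x+h(\rho)_x=\big(\partial_{xx}\sqrt\rho/\sqrt\rho\big)_x+(\nu u_x)_x+E,
\]
which is the momentum equation. Conversely, let $(\rho,u)$ solve \eqref{qns} with $\rho>0$. Choose $\vt(0)$ with $\kappa\int(u_0-\vt(0))\in2\pi\mathbb Z$, and let $\dot\vt=\int E$. Then $\int(u-N)$ is constant. Hence $\psi=\sqrt\rho\exp\big(ic(t)+i\kappa\int_0^x(u-N)\big)$ is periodic, and it solves \eqref{wave} for a suitable $c(t)$. The two systems are therefore equivalent in the absence of vacuum.

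\subsection{Definitions and main theorems}
We call $(\rho_0,u_0)$ a \emph{regular datum} if it is $\mathfrak F_0$-measurable with values in $H^{s+1}\times H^s$ and $\min\rho_0>0$ a.s. We use the following local result.

\begin{theorem}[{\cite[Theorem 2.3]{DPS}}]\label{thm:local}
Let $\alpha\ge0$, $\gamma>1$, and assume \eqref{noise}. For every regular datum, \eqref{qns} has a unique maximal strong pathwise solution $(\rho,u,\tau)$. That is, $\tau>0$ is a stopping time, and $(\rho,u)$ is adapted, has paths in $C([0,\tau);H^{s+1}\times H^s)$ with $\rho>0$, and satisfies \eqref{qns} in integrated form. Almost surely on $\{\tau<\infty\}$,
\[
\sup_{t<\tau}\|(\log\rho,u)(t)\|_{W^{2,\infty}}=\infty .
\]
\end{theorem}

In \cite{DPS} the bounds on $\rho_0^{\pm1}$ are deterministic and $C_M=1$. The version above follows by partitioning $\Omega$ into $\mathfrak F_0$-measurable sets, truncating the argument $\rho$ of $G_k$, and using uniqueness.

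\begin{definition}[Wave solution]\label{def:wave}
Let $\alpha>\frac94$ and let the noise be additive. Given a path of $\cN$, a \emph{wave solution} on $[0,T]$ is a pair
\[
\psi\in L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2),\qquad\vt\in W^{1,\infty}(0,T),
\]
satisfying \eqref{wave} almost everywhere. A \emph{global pathwise wave solution} is an adapted process whose paths are a.s.\ wave solutions on every $[0,T]$.
\end{definition}

By Lemma \ref{lem:ineq}, $E\in L^2$ whenever $\psi\in H^2$ and $\alpha>\frac94$, so the definition makes sense. A wave solution solves \eqref{qns} across the vacuum. Indeed, set $m=\rho u=2\kappa\Im(\bar\psi\DD\psi)$. The local conservation laws of the Schr\"odinger equation and the identity $\rho(\nu u_x+V)_x+\rho\dot\vt=(\mu u_x)_x$ give, in $H^{-1}$,
\[
\rho_t+m_x=0,\qquad\dd m+\partial_x\big(2|\DD\psi|^2-\tfrac12\rho_{xx}+p-\mu u_x\big)\dd t=\rho\,\dd\cN ,
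\]
and $2|\DD\psi|^2=\rho u^2+2|\partial_x\sqrt\rho|^2$ a.e.

\begin{theorem}[Global well-posedness with vacuum]\label{thm:wave}
Let $\alpha\ge\frac52$, $\gamma>\frac54$, and let the noise be additive. For every $\mathfrak F_0$-measurable $(\psi_0,\vt_0)$ with values in $H^2(\T;\mathbb C)\times\R$ there is a unique global pathwise wave solution. If the datum comes from a regular datum, this solution coincides on $[0,\tau)$ with that of Theorem \ref{thm:local}, and $\tau$ is the first time at which $\psi$ has a zero.
\end{theorem}

\begin{theorem}[Optimality of $\frac52$]\label{thm:nonuniq}
Let $\frac94<\alpha<\frac52$, $\gamma>\frac54$ and $\mathbb G=0$. There are $T_0>0$ and two wave solutions on $[0,T_0]$ with the same initial datum and different velocities.
\end{theorem}

\begin{theorem}[Global well-posedness without vacuum]\label{thm:global}
Let $0\le\alpha<1$, $\gamma>1$, and assume \eqref{noise}. Then $\tau=\infty$ a.s.\ for every regular datum.
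\end{theorem}

\begin{theorem}[Formation of vacuum]\label{thm:vacuum}
Let $\gamma>1$.
\begin{itemize}
\item[(1)] If $\alpha>1$ and $\mathbb G=0$, there are smooth data with positive density for which $\tau<\infty$.
\item[(2)] If $\alpha>\frac74$ and the noise is additive and non-degenerate, then $\mathbb P(\tau\le T)>0$ for every regular datum and every $T>0$.
\end{itemize}
In both cases $\inf_{[0,\tau)\times\T}\rho=0$ a.s.\ on $\{\tau<\infty\}$.
\end{theorem}

\begin{remark}
No moments of the initial data are assumed. Uniqueness in Theorem \ref{thm:wave} holds among wave solutions; we make no claim about other weak solutions of \eqref{qns}. If $\rho_0>0$, then $(\rho_0,u_0)$ determines $(\psi_0,\vt_0)$ up to the maps
\[
(\psi,\vt)\mapsto\big(e^{i(c+2\pi nx)}\psi,\ \vt-2\pi n/\kappa\big),\qquad c\in\R,\ n\in\mathbb Z .
\]
These preserve \eqref{wave}, $\rho$ and $m$. So the continuation of $(\rho,m)$ past $\tau$ does not depend on any choice.
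\end{remark}

\section{Global regularity without vacuum}
In this section $(\rho,u,\tau)$ is the solution of Theorem \ref{thm:local}, and $T<\infty$ is fixed. A process is called \emph{bounded}, or \emph{integrable}, if almost all of its paths are so on $[0,\tau\wedge T)$. We write $\cL X\le b$ if $X-\int_0^\cdot b\,\dd t$ is a local supermartingale on this interval.

Once a continuous adapted process is known to be bounded, we stop when it reaches a large level. The events on which this stopping has no effect exhaust $\Omega$. We may thus treat such processes, and likewise the norms of $\rho_0^{\pm1}$ and $u_0$, as bounded by deterministic constants.

\subsection{A priori estimates}
Let $\dd_u=\dd+u\partial_x\,\dd t$. The continuity equation shows that $\dd_u$ commutes with $\rho^{-1}\partial_x$. Hence, for every smooth $c=c(\rho)$,
\begin{equation}\label{eff}
\rho\,\dd_u(u+cq)=\partial_x\big(\rho(\nu-c)u_x+\kappa^2\rho q_x-p\big)\dd t+\rho\mathbb F\,\dd W .
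\end{equation}
The first proposition is a pathwise form of the estimates of \cite{DPS}.

\begin{proposition}[Energy and BD entropy]\label{prop:energy}
The energy $\cH=\int\big(\frac12\rho u^2+\frac14\rho q^2+H(\rho)\big)$ and $\|\rho\|_\infty$ are bounded, and $\int\mu u_x^2$ is integrable. If $\alpha<1$, then also $\int\rho\nu^2q^2$ is bounded and $\int\mu(q_x^2+\alpha q^4)$ is integrable.
\end{proposition}

\begin{proof}
It\^o's formula gives $\cL\cH+\int\mu u_x^2\le\frac12\sum_k\int\rho F_k^2\lesssim1+\cH$. Lemma \ref{lem:gron} and $H^1\subset L^\infty$ give the first claim. Let $\cH'$ be $\cH$ with $u+\nu q$ in place of $u$. By \eqref{eff},
\[
\cL\cH'+\kappa^2\int\rho q_x(\nu q)_x+\int\mu p'(\rho)q^2\lesssim1+\cH .
\]
An integration by parts gives $\int\rho q_x(\nu q)_x=\int\mu q_x^2+\frac{\alpha(1-\alpha)}3\int\mu q^4$, and Lemma \ref{lem:gron} applies again.
\end{proof}

\begin{proposition}[Regularity away from vacuum]\label{prop:cont}
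Let $Y=(u,q)$.
\begin{itemize}
\item[(1)] For every $\alpha\ge0$, $\inf_{[0,\tau)\times\T}\rho=0$ a.s.\ on $\{\tau<\infty\}$.
\item[(2)] If $\alpha<1$, then $\sup_{\{\rho\ge\delta\}}|Y|$ is bounded for every $\delta>0$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\dd Y=(AY_{xx}+Z)\,\dd t+(\mathbb F,0)\,\dd W$, where
\[
A=\begin{pmatrix}\nu&\kappa^2\\-1&0\end{pmatrix},\qquad Z=\big((\alpha\nu q-u)u_x+\kappa^2qq_x-p'(\rho)q,\ -(uq)_x\big).
\]
Let $\phi=\phi(\rho)\in[0,1]$ be smooth, equal to $0$ for $\rho\le\delta/2$ and to $1$ for $\rho\ge\delta$. Let $U=\{\rho>\delta/2\}$. The constant matrix $S_0=\left(\begin{smallmatrix}1&\eps\\\eps&\kappa^2\end{smallmatrix}\right)$ satisfies
\[
S_0y\cdot Ay=(\nu-\eps)y_1^2+\eps\nu y_1y_2+\eps\kappa^2y_2^2\ge c|y|^2\quad\text{on }U
\]
if $\eps$ is small. On $U$ we also have $|Z|\lesssim|Y|(1+|Y_x|)$, $|\phi_x|\lesssim|Y|$ and $|\phi_t|\lesssim|Y|^2+|Y_x|$. By \eqref{noise}, $\sum_k|\partial_x[F_k]|^2\lesssim1+|Y|^4+|Y_x|^2$ there. For $X=\int\phi^4S_0Y_x\cdot Y_x$ and $D=\int\phi^4|Y_{xx}|^2$ we obtain
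\[
\cL X+cD\lesssim\int\Big(\phi^2(1+|Y|^2)|Y_x|^2+\phi^3|Y_x|^3+\phi^4(1+|Y|^4)\Big).
\]
Integrating by parts, $\int\phi^3|Y_x|^3\le\eps D+C_\eps\int\phi^2|Y|^2|Y_x|^2$. The energy bounds $\int_U|Y|^2$, so
\[
\|\phi Y\|_\infty^2\lesssim1+\int\big(\phi^2|Y||Y_x|+\phi|Y|^3\big)\lesssim1+X^{1/2}+\|\phi Y\|_\infty .
\]
Thus $\|\phi Y\|_\infty^2\lesssim1+X^{1/2}$, and
\begin{equation}\label{locH1}
\cL X+cD\lesssim(1+X^{1/2})\Big(1+\int_U|Y_x|^2\Big).
\end{equation}
If $\alpha<1$, the last factor is integrable, and (2) follows from Lemma \ref{lem:gron}.

For (1), stop when $\min\rho$ reaches $\delta$, so that $\phi=1$. Then $X\lesssim\|Y\|_2D^{1/2}$, and the right side of \eqref{locH1} is $\lesssim1+D^{3/4}$. Hence $X$ is bounded and $\|Y_x\|_\infty^2\le D$ is integrable. Let $X_j=\int S_0\partial_x^jY\cdot\partial_x^jY$. One integration by parts and the Moser inequalities give $\cL X_j\lesssim(1+\|Y_x\|_\infty^2)(1+X_j)$ for $j=2,3$. So $\|Y\|_{H^3}$ is bounded, and Theorem \ref{thm:local} shows that $\{\tau\le T,\ \inf\rho>\delta\}$ is a null set.
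\end{proof}

\begin{remark}\label{rem:stab}
For additive noise, $Y-(\cN,0)$ solves a deterministic parabolic system, and two standard consequences will be used in Section 6. First, let $(\bar\rho,\bar u)\in C([0,T];H^5\times H^4)$ be a positive solution driven by a path $\bar\cN$. The $H^3$ estimate with $S_0$ applies to $Y-\bar Y-(\cN-\bar\cN,0)$. It shows that, if the datum is close to that of $(\bar\rho,\bar u)$ in $H^4\times H^3$ and $\cN$ is close to $\bar\cN$ in $C([0,T];H^4)$, then $\tau>T$ and the solutions are close in $C([0,T];H^4\times H^3)$. Second, the estimates for $X_j$, with time weights and for all $j$, show that unforced solutions are smooth for $0<t<\tau$.
\end{remark}

For the rest of this subsection let $\frac12<\alpha<1$ and $\beta=1-\alpha$, so that $\nu=\rho^{-\beta}\gtrsim1$. Fix $\delta_0>0$ with $\nu(\delta_0)>2\kappa$. Choose smooth functions $c_+>c_-$ on $(0,\infty)$ which, for $\rho\le\delta_0$, are the roots of $c^2-\nu c+\kappa^2=0$. Then $c_+'<0<c_-'$ on $(0,\delta_0]$, and as $\rho\to0$
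\begin{equation}\label{asym}
c_+\sim\nu,\qquad c_-\sim\kappa^2/\nu,\qquad\rho c_+'\sim-\beta\nu,\qquad\rho c_-'\sim\beta\kappa^2/\nu .
\end{equation}
Set $w_\pm=u+c_\pm q$, and write $w=w_+$, $v=w_-$ and $g=w-v$. Note that $|g|\simeq\nu|q|$. By \eqref{eff},
\[
\rho\,\dd_uw_\pm=\partial_x(\Sigma_\pm-p)\,\dd t+\rho\mathbb F\,\dd W,\qquad\Sigma_\pm=\rho(\nu-c_\pm)u_x+\kappa^2\rho q_x,
\]
and
\begin{equation}\label{flux}
\Sigma_\pm=\rho c_\mp\big(\partial_xw_\pm-\rho c_\pm'q^2\big)\qquad\text{on }\{\rho\le\delta_0\}.
\end{equation}
We denote by $\cR$ any process $C(1+\int\phi(\rho)|Y_x|^2)$ with a cut-off $\phi$ as above. It is continuous and integrable. By Proposition \ref{prop:cont}(2), it bounds the integral over $\{\rho\ge\delta\}$ of any expression that is continuous in $(\rho,Y)$ and at most quadratic in $Y_x$.

Let $\Gamma=\int_0^\rho(c_+-c_-)$, so that $\Gamma\simeq\rho^\alpha$ and $\Gamma_x=\rho g$. For $n\ge2$ define
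\[
J_n=\min\Big\{\int\rho\,\big|v+\rho^{-1}\zeta_x\big|^n\ :\ \zeta\in W^{1,n}(\T),\ 0\le\zeta\le\Gamma\Big\}.
\]
The minimiser $\zeta$ is unique under the normalisation $\min\zeta=0$. We put $\ell=v+\rho^{-1}\zeta_x$.

\begin{lemma}\label{lem:string}
We have $\cL J_n\le C\big(J_n+\int\rho|v|^n+\int\rho|q|^n\big)+\cR$.
\end{lemma}

\begin{proof}
Let $\eta=|\cdot|^n$. Take $\theta\in W^{1,n}(\T;[0,1])$ at some time and transport it by the flow of $u$. The competitor $\theta\Gamma$ gives $\ell^\theta=v+\rho^{-1}(\theta\Gamma)_x$. Since $\dd_u\Gamma=(\Sigma_+-\Sigma_-)\,\dd t$,
\[
\rho\,\dd_u\ell^\theta=\partial_x(\Sigma^\theta-p)\,\dd t+\rho\mathbb F\,\dd W,\qquad\Sigma^\theta=\theta\Sigma_++(1-\theta)\Sigma_- .
\]
By It\^o's formula along particle paths, $\int\rho\,\eta(\ell^\theta)$ has drift
\[
b^\theta=\int\eta'(\ell^\theta)\,\partial_x\Sigma^\theta-\int\eta'(\ell^\theta)\,p_x+\frac12\sum_k\int\rho\,\eta''(\ell^\theta)F_k^2 .
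\]
We bound $b^\theta$ at a time when $\theta\Gamma$ is the minimiser. The last two terms obey the claimed bound, because $|p_x|\lesssim\rho|q|$ and $|u|\lesssim|v|+|q|$.

Consider the first term. By minimality, $\ell$ is locally nondecreasing on $\{\zeta>0\}$ and locally nonincreasing on $\{\zeta<\Gamma\}$. At a point of $K_+=\{\zeta=\Gamma\}$ the function $\zeta-\Gamma$, whose derivative is $\rho(\ell-w_+)$, has a maximum. Together with monotonicity, this forces $\ell$ to be continuous and equal to $w_+$ there. Similarly $\ell=w_-$ on $K_-=\{\zeta=0\}$, and $\ell$ is locally constant off $K_+\cup K_-$. Hence $\ell$ is Lipschitz, and a.e.\ on $K_\pm$ we have $\pm\ell_x=\pm\partial_xw_\pm\ge0$. Therefore
\[
\int\eta'(\ell)\,\partial_x\Sigma^\theta=-\sum_\pm\int_{K_\pm}\eta''(w_\pm)\,\partial_xw_\pm\,\Sigma_\pm .
\]
By \eqref{flux} and the signs of $c_\pm'$, we have $\partial_xw_\pm\Sigma_\pm\ge0$ a.e.\ on $K_\pm\cap\{\rho\le\delta_0\}$. The remaining part is at most $\cR$.

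To conclude, stop the solution when its Sobolev norms or $\|1/\rho\|_\infty$ become large. The minimising $\theta$ then lie in a bounded subset of $W^{1,n}$, and $b^\theta$ is bounded and continuous in time, uniformly for such $\theta$. Given a partition $(t_j)$, use on $[t_j,t_{j+1}]$ the $\theta$ that is optimal at $t_j$. It is unique, hence $\mathfrak F_{t_j}$-measurable, and
\[
\mathbb E\big[J_n(t_{j+1})-J_n(t_j)\,\big|\,\mathfrak F_{t_j}\big]\le\mathbb E\Big[\int_{t_j}^{t_{j+1}}b^\theta\,\dd t\,\Big|\,\mathfrak F_{t_j}\Big].
\]
Summing and refining the partition gives the claim, by dominated convergence.
\end{proof}

For $r\ge2$ set
\[
X_r=\int\rho\big(|v|^r+|w|^r\big),\qquad D_r=\int\rho\nu|v|^{r-2}v_x^2 .
\]
We say that $(P_r)$ holds if $X_r$ is bounded and $D_r+\int\rho|q|^{r+2}$ is integrable. Proposition \ref{prop:energy} and \eqref{asym} give $(P_2)$.

\begin{lemma}\label{lem:PJ}
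If $(P_r)$ holds, then $J_n$ is bounded for $n=(r+2)/(1+\beta)$.
\end{lemma}

\begin{proof}
Since $\rho v=\rho\ell-\zeta_x$,
\[
\int\rho|v|^n=\int\rho\,\ell\,|v|^{n-2}v+(n-1)\int\zeta|v|^{n-2}v_x .
\]
We have $\zeta\lesssim\mu$ and $2n-2-r=\alpha n$. So the last integral is at most
\[
CD_r^{1/2}\Big(\int\rho^\alpha|v|^{\alpha n}\Big)^{1/2}\le CD_r^{1/2}\Big(\int\rho|v|^n\Big)^{\alpha/2}.
\]
Thus $\int\rho|v|^n\lesssim J_n+D_r+1$. As $2<n\le r+2$, Lemmas \ref{lem:string} and \ref{lem:gron} apply.
\end{proof}

\begin{lemma}\label{lem:JP}
Let $2\le r\le1/\beta$. Suppose that $J_n$ is bounded for some $n\in[2,r+2)$ with
\[
n-1\ge(r+1)\frac{1-\beta}{1+2\beta}.
\]
Then $(P_r)$ holds.
\end{lemma}

\begin{proof}
Set
\[
\tilde D=\int\rho\nu^{-1}|w|^{r-2}w_x^2,\qquad I=\int\rho\nu^{-2}|w|^rw_x,\qquad T_f=\int\rho\nu^{-3}|f|^{r+2}\quad(f=v,w).
\]
\emph{Step 1.} Call a quantity negligible if, for every $\eps>0$, its modulus is at most $\eps(\tilde D+T_w)+C_\eps T_v+\cR$. We use \eqref{asym} and \eqref{flux} where $\rho$ is small, and we put the other contributions into $\cR$. Young's inequality gives
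\[
\int|v|^{r-2}v_x\Sigma_-\ge\tfrac12D_r-C\int\rho\nu^{-5}|v|^{r-2}g^4-\cR ,
\]
and the last integral is negligible because $\nu^{-2}\to0$ as $\rho\to0$. Since $|g^2-w^2|\le2|v||w|+v^2$, the difference
\[
\int|w|^{r-2}w_x\Sigma_+-\kappa^2(\tilde D+\beta I)
\]
is negligible too. Let $\lambda=\frac{1+2\beta}{r+1}$, and note that $\lambda>\beta$. Integrating by parts, $I=-\lambda\int\rho\nu^{-2}q|w|^rw$. As $q=(w-v)/(c_+-c_-)$, the sum $I+\lambda T_w$ is negligible. Moreover
\[
\tilde D+2\lambda I+\lambda^2T_w=\int\rho\nu^{-1}|w|^{r-2}\big(w_x+\lambda\nu^{-1}w^2\big)^2\ge0 .
\]
Up to negligible terms, it follows that $\lambda^2T_w\le\tilde D$ and $\tilde D+\beta I\ge(1-\beta/\lambda)\tilde D$. The pressure and the It\^o correction contribute at most $C(1+X_r)$ to the drift of $X_r$. Hence
\begin{equation}\label{Xr}
\cL X_r+c(D_r+T_w)\le CT_v+CX_r+\cR .
\end{equation}

\emph{Step 2.} We estimate $T_v$. Let $k=3\beta/\alpha<3$ and $Z=\zeta+\eps\Gamma$, where $\zeta$ is the minimiser for $J_n$. Then $Z_x=\rho(\ell-v+\eps g)$ and $\eps^k\nu^{-3}\lesssim Z^k\lesssim\nu^{-3}$. Integrating $Z^kZ_x|v|^rv$ by parts gives
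\[
\int\rho Z^k|v|^{r+2}\le\int\rho Z^k(|\ell|+\eps|g|)|v|^{r+1}+C\int\rho\nu^{-2}|v|^r|v_x| .
\]
By the Young and Cauchy-Schwarz inequalities,
\[
\eps^kT_v\lesssim\eps^{r+2}(T_v+T_w)+\int\rho\nu^{-3}|\ell||v|^{r+1}+T_v^{1/2}\Big(\int\rho\nu^{-1}|v|^{r-2}v_x^2\Big)^{1/2}.
\]
The last integral is at most $\eps'D_r+\cR$ for every $\eps'>0$. Since $r+2>k$, we obtain, for every $\eps>0$,
\[
T_v\le\eps(D_r+T_w)+C_\eps\int\rho\nu^{-3}|\ell|^n|v|^{r+2-n}+\cR .
\]
Let $\sigma=\frac{r+2-n}{r+1}\in(0,1)$. The hypothesis says that $(1+2\beta)\sigma\le3\beta$. So the last integral is at most $CJ_n\|\rho\nu^{-2}|v|^{r+1}\|_\infty^\sigma$. At a point where $\rho$ equals its mean, $v$ is bounded by Proposition \ref{prop:cont}(2). Integrating the derivative from that point gives
\[
\|\rho\nu^{-2}|v|^{r+1}\|_\infty\lesssim1+T_v+T_w+D_r .
\]
Since $\sigma<1$, we get $T_v\le\eps(D_r+T_w)+\cR$ for every $\eps>0$. Insert this in \eqref{Xr} and apply Lemma \ref{lem:gron}. As $\int\rho|q|^{r+2}\lesssim T_v+T_w$, this proves $(P_r)$.
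\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
By Proposition \ref{prop:cont}(1) and the conservation of mass, it suffices to bound $\|q\|_1$. If $\alpha\le\frac12$, then $\|q\|_2^2\lesssim\int\rho\nu^2q^2$, which is bounded.

Let $\frac12<\alpha<1$, and assume $(P_r)$ for some $r\in[2,1/\beta)$. Put $n=\frac{r+2}{1+\beta}$ and $r'=\min(r+\beta,1/\beta)$. Since $(r+1-\beta)(1+2\beta)\ge r+1+4\beta\ge(r'+1)(1-\beta^2)$, we have
\[
n-1=\frac{r+1-\beta}{1+\beta}\ge(r'+1)\frac{1-\beta}{1+2\beta}.
\]
Lemmas \ref{lem:PJ} and \ref{lem:JP} then give $(P_{r'})$. Starting from $r=2$, we reach $r=1/\beta$ in finitely many steps. For this exponent $\rho\nu^r=1$, so $\int|q|^r\lesssim X_r$ is bounded.\qed

\section{Proof of Theorem \ref{thm:wave}}
We first exhibit the dissipative structure of the wave system. We then prove uniqueness, and finally construct the solution by a parabolic approximation.

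\subsection{The structure of the wave system}
Let $\Pi y=i\psi\Im(y/\psi)$ be the orthogonal projection onto $i\psi\R$, and let $\cA=i\kappa+\nu\Pi$. Since $\kappa u_x=\Im\big(\psi_{xx}/\psi-(\psi_x/\psi)^2\big)+\kappa N_x$, the first equation of \eqref{wave} reads
\begin{equation}\label{ord0}
\psi_t=\cA\psi_{xx}-N\psi_x-i\nu\psi\Im\big[(\psi_x/\psi)^2\big]+\big[i\kappa\big(V-h+\nu N_x-\tfrac12N^2\big)-\tfrac12N_x\big]\psi .
\end{equation}
Differentiating and using $V_x=E-\dot\vt$, we get
\begin{equation}\label{ord1}
\begin{split}
\partial_t\psi_x={}&(\cA\psi_{xx})_x-N\psi_{xx}+\mathsf q_1(\psi)[\psi_x,\psi_x,\psi_x]+\mathsf q_2(\psi)[\psi_x,\psi_{xx}]\\
&+i\kappa\big(V\psi_x-\dot\vt\psi-(h\psi)_x\big)+\mathsf r_1 .
\end{split}
\end{equation}
Here $\mathsf q_1,\mathsf q_2$ are $\R$-multilinear maps, smooth in $\psi\ne0$ and homogeneous of degrees $2\alpha-4$ and $2\alpha-3$. If $\alpha\ge2$, then $\mathsf r_1$ is locally Lipschitz in $(\psi,\psi_x,\vt)$. For the solutions of Theorem \ref{thm:local} we may differentiate again:
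\begin{equation}\label{ord2}
\partial_t\psi_{xx}=\cA\partial_x^4\psi+(\mathsf b-N)\partial_x^3\psi+\nu\psi P+i\kappa\big(V\psi_{xx}-2\dot\vt\psi_x-(h\psi)_{xx}\big)+\mathsf r_2 .
\end{equation}
The new terms have the following form.
\begin{itemize}
\item The matrix $\mathsf b$ is $\nu$ times a linear function of $\psi_x/\psi$, with coefficients smooth in $\psi/|\psi|$.
\item $P$ is a sum of monomials with $j_1$ factors $\psi_x/\psi$ and $j_2$ factors $\psi_{xx}/\psi$, possibly conjugated, where $j_1+2j_2\le4$. Their coefficients are constant if $j_1+2j_2=4$, and linear in $N_x,N_{xx},N_{xxx}$ otherwise.
\item $\mathsf r_2$ is linear in $\psi,\psi_x,\psi_{xx}$, with coefficients polynomial in $N,\dots,N_{xxx}$.
\end{itemize}

The operator $\cA$ dissipates in one direction only. To compensate for this, define a symmetric matrix $S=S(\psi)$ by
\[
Sy\cdot y=|y|^2+\delta_1\nu\rho^{-1}\Im\big[(\bar\psi y)^2\big].
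\]
If $y=(y_1+iy_2)\psi/|\psi|$, then
\[
Sy\cdot y=|y|^2+2\delta_1\nu y_1y_2,\qquad Sy\cdot\cA y=\nu\big(\delta_1\kappa y_1^2+\delta_1\nu y_1y_2+(1-\delta_1\kappa)y_2^2\big).
\]
Let $\alpha>1$ and let $\psi$ be bounded. We fix $\delta_1>0$ so small that $\frac12|y|^2\le Sy\cdot y\le2|y|^2$ and $Sy\cdot\cA y\ge c\nu|y|^2$.

\begin{lemma}\label{lem:basic}
Let $\psi$ be a wave solution, or let $\alpha>1$ and let $\psi$ come from Theorem \ref{thm:local}. Let $y\in L^2_tH^1\cap H^1_tH^{-1}$ solve $y_t=(\cA y_x+G)_x-Ny_x+f$. Then
\[
\frac{\dd}{\dd t}\int Sy\cdot y+c\int\nu|y_x|^2\lesssim\int\omega|y|^2+\int|G|\Big(|y_x|+\nu\Big|\frac{\psi_x}\psi\Big||y|\Big)+\int|f||y| ,
\]
where $\omega=1+\nu|\psi_x/\psi|^2+\nu|\psi_t/\psi|$. The constants depend only on bounds for $|\psi|$, $|N|$ and $|N_x|$.
\end{lemma}

\begin{proof}
Test the equation with $Sy$ and integrate the first two terms by parts. Then use $|S_x|\lesssim\nu|\psi_x/\psi|$, $|S_t|\lesssim\nu|\psi_t/\psi|$ and Young's inequality.
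\end{proof}

For a wave solution we have $\nu/|\psi|\lesssim\sqrt\nu$, and $\sqrt\nu$ is Lipschitz in $x$. With $d^2=\int\nu|y_x|^2$ this gives
\begin{equation}\label{omega}
\|\sqrt\nu\,y\|_\infty\lesssim\|y\|_2+d,\qquad\int\omega|y|^2\lesssim\|y\|_2(\|y\|_2+d),
\end{equation}
with constants depending also on $\|\psi\|_{H^2}$ and $\|\psi_t\|_2$.

\subsection{Pathwise uniqueness}
\begin{proposition}\label{prop:diff}
Let $\alpha>\frac94$, $\gamma>\frac54$, and let $(\psi,\vt)$, $(\tp,\tilde\vt)$ be wave solutions for the same $\cN$. Set $\phi=\psi-\tp$, $\varrho=|\psi|+|\tp|$ and
\[
\Xi=\int S\phi_x\cdot\phi_x+\|\phi\|_2^2+|\vt-\tilde\vt|^2,\qquad d^2=\int\nu|\phi_{xx}|^2,\qquad\Delta=\|E-\tilde E\|_{H^{-1}} .
\]
Then
\begin{gather}
\dot\Xi+cd^2\lesssim\Xi+\Xi^{1/2}\big(\Delta+\|\varrho^{2\alpha-5}\phi\|_2\big),\label{diff}\\
\|\phi_t-i\kappa\phi_{xx}\|_2\lesssim d+\Xi^{1/2}+\Delta .\label{diff0}
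\end{gather}
The constants depend only on $\cN$ and on the norms in Definition \ref{def:wave}.
\end{proposition}

\begin{proof}
If $\mathsf a$ is smooth away from $0$ and homogeneous of degree $k\ge0$, then
\begin{equation}\label{hom}
|\mathsf a(\psi)-\mathsf a(\tp)|\lesssim\varrho^{k-1}|\phi| .
\end{equation}
Also $\|V-\tilde V\|_2+|\dot\vt-\dot{\tilde\vt}|\lesssim\Delta$. So \eqref{diff0} follows from \eqref{ord0}. These bounds control the derivative of the last two terms of $\Xi$.

By \eqref{ord1} and \eqref{hom}, $y=\phi_x$ solves the equation of Lemma \ref{lem:basic} with $|G|\lesssim\varrho^{\alpha-1}|\phi||\tp_{xx}|$ and
\begin{align*}
|f|\lesssim{}&\varrho^{\alpha-1}\big(|y_x|+|y||\tp_{xx}|\big)+\big(|\phi|+|\vt-\tilde\vt|\big)\big(1+|\tp_{xx}|\big)+|y|\\
&+|V-\tilde V|+|\dot\vt-\dot{\tilde\vt}|+\varrho^{2\alpha-5}|\phi|+\varrho^{2\gamma-3}|\tp_x||\phi| .
\end{align*}
Here we used $2\alpha-3\ge\alpha-1$. Since $\varrho^{\alpha-1}\lesssim\sqrt\nu+|\phi|$ and $\phi$ is bounded in $H^2$, \eqref{omega} gives
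\[
\|\varrho^{\alpha-1}y_x\|_2+\|\varrho^{\alpha-1}y\|_\infty\lesssim d+\Xi^{1/2}.
\]
Since $4\gamma-6>-1$, \eqref{ineq3} bounds $\|\varrho^{2\gamma-3}\tp_x\|_2$. Now Lemma \ref{lem:basic}, \eqref{omega} and Young's inequality give \eqref{diff}.
\end{proof}

Let now $\alpha\ge\frac52$, so that $\varrho^{2\alpha-5}$ is bounded. Write
\[
E=\mathsf a_1(\psi)[\psi_x,\psi_x,\psi_x]+\mathsf a_2(\psi)[\psi_x,\psi_{xx}]+\nu q\,\cN_x ,
\]
where $\mathsf a_1,\mathsf a_2$ are homogeneous of degrees $2\alpha-5\ge0$ and $2\alpha-4\ge1$. The coefficient $\mathsf a_2(\psi)[\psi_x,\cdot]$ is bounded in $H^1$, so $\|\mathsf a_2(\psi)[\psi_x,\phi_{xx}]\|_{H^{-1}}\lesssim\|\phi_x\|_2$. We estimate the other terms of $E-\tilde E$ in $L^1$ by \eqref{hom}, and obtain
\[
\Delta\lesssim\Xi^{1/2}+\int|\tp_x|^3\frac{|\phi|}\varrho .
\]
Take $\eta=C\Xi^{1/2}\ge\|\phi\|_\infty$. Then $|\phi|/\varrho\le2\eta/(|\tp|+\eta)$, and \eqref{ineq2} gives $\Delta\lesssim\Xi^{1/2}|\log\Xi|$ when $\Xi$ is small. Hence $\dot\Xi\lesssim\Xi|\log\Xi|$. By Osgood's lemma, two wave solutions with the same datum coincide.

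\subsection{The approximating system}
Let $\eps\in(0,1)$. In \eqref{wave} and in the definition of $E$, replace $\nu$ by $\nu_\eps=\rho^{\alpha+2}/(\rho+\eps)^3$ and $h$ by $h_\eps=h(\cdot+\eps)$. Add $\eps\DD^2\psi$ to the right side of the first equation. We drop the index $\eps$ until the end of Section 4.4. Uniformly in $\eps$, for bounded $\psi$,
\begin{equation}\label{nu}
\nu\lesssim|\psi|^3,\qquad|\rho\nu'(\rho)|\lesssim\nu .
\end{equation}

The principal part $(\cA+\eps)\partial_x^2$ is strongly elliptic, and its coefficients are locally Lipschitz functions of $\psi\in H^1$. The other terms are locally Lipschitz from $H^2\times\R$ to $H^1\times\R$. For each path of $\cN$, the contraction argument based on maximal regularity \cite{CL} gives a unique local solution with $\psi\in L^2_tH^3\cap H^1_tH^1$. This solution is adapted, and it can be continued as long as $\|\psi\|_{H^2}+|\vt|$ stays bounded.

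The mass $\int\rho$ is nonincreasing. Consider the energy $\cH_\eps=\int\big(|\DD\psi|^2+\int_0^\rho h_\eps\big)$. The term $\eps\DD^2\psi$ decreases it, because $h_\eps,h_\eps'\ge0$. The viscous terms and $\dot\vt$ contribute
\[
-\int(\nu u_x+V)m_x+\dot\vt\int m=-\int\nu u_x(m_x-qm)=-\int\rho\nu u_x^2\le0 .
\]
By It\^o's formula, $\dd\cH_\eps\le\frac12\sum_k\int\rho F_k^2\,\dd t+\int m\,\dd\cN$. Let $Z_\eps$ be the supremum of $\cH_\eps$ over the part of $[0,T]$ on which the solution exists. The maximal inequality for supermartingales gives
\begin{equation}\label{Zeps}
\mathbb P(Z_\eps>M\mid\mathfrak F_0)\le\big(\cH_\eps(0)+CT\|\psi_0\|_2^2\big)/M .
\end{equation}
So the $Z_\eps$ are bounded in probability.

\subsection{Uniform estimates}
\begin{proposition}\label{prop:H2}
The approximate solution exists on $[0,T]$, and $\sup_{[0,T]}(\|\psi\|_{H^2}+|\vt|)\le C$. The constant depends on $T$ and on bounds for $Z_\eps$, $\|\psi_0\|_{H^2}$, $|\vt_0|$ and $\sup_{[0,T]}\|\cN\|_{C^4}$, but not otherwise on $\eps$.
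\end{proposition}

\begin{proof}
The energy does not control $\vt$ or $V$, so we use the covariant derivatives
\[
\nabla=\partial_x+i\kappa\vt,\qquad\nabla_t=\partial_t-i\kappa V,\qquad[\nabla_t,\nabla]=i\kappa E .
\]
Put $\xi=\nabla\psi$, $\chi=\nabla\xi$ and $z=\xi/\psi=a+ib$. The energy and the mass bound $\|\psi\|_\infty$ and $\|\xi\|_2$. Hence $\|\xi\|_\infty^2\lesssim1+\|\chi\|_2$. Define
\[
X=\int S\chi\cdot\chi,\qquad D=\int\nu|\nabla\chi|^2,\qquad I=\int\nu|z|^2|\chi|^2,\qquad K=\int|\xi|^4|\chi| .
\]

\emph{Step 1: the differential inequality.} We have $z_x=\chi/\psi-z^2$, $q=2a$ and $\kappa u_x=\Im(\chi/\psi)-2ab+\kappa\cN_x$. Applying $\nabla$ to the equation gives
\begin{equation}\label{xi}
\nabla_t\xi=(\cA+\eps)\nabla\chi+G+L,\qquad G=i\kappa\big(\nabla(\nu u_x\psi)+E\psi\big)-\nu\Pi\nabla\chi .
\end{equation}
Here $L$ collects the pressure and the remaining terms with $\cN$, and $|L|\lesssim1+|\xi|+|\chi|$. Every term of $G$ that is cubic in $z$ contains a factor $b$. Therefore
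\[
|G|\lesssim\nu\big(|z||\chi|+|b||z||\xi|+|\xi|+1\big).
\]
By \eqref{nu} and \eqref{ineq1}, $\int|G|^2/\nu\lesssim I+K+1$.

Applying $\nabla$ once more, $\nabla_t\chi=\nabla\big((\cA+\eps)\nabla\chi+G\big)-\cN\nabla\chi+f$, with
\[
|f|\lesssim\eps|\nabla\chi|+|E||\xi|+1+|\chi|+\big(1+|\psi|^{2\gamma-3}\big)|\xi|^2,\qquad|E|\lesssim\frac\nu\rho|\xi||\chi|+|\xi|^3+|\xi| .
\]
By \eqref{ineq3}, $\|(1+|\psi|^{2\gamma-3})|\xi|^2\|_2^2\lesssim1+X$.

The form $S(\psi)y\cdot y$ is unchanged when $\psi$ and $y$ are multiplied by the same phase. So the proof of Lemma \ref{lem:basic} applies with $\nabla,\nabla_t,\cN$ in place of $\partial_x,\partial_t,N$. The weight becomes $\omega\lesssim1+\nu|z|^2+\nu|\chi|/|\psi|$, and the extra dissipation $c\eps\|\nabla\chi\|_2^2$ absorbs the first term of $f$. Writing one factor $\chi$ as $\nabla\xi$ and integrating by parts,
\[
\int\nu|\psi|^{-1}|\chi|^3\lesssim D^{1/2}I^{1/2}+I .
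\]
We arrive at
\begin{equation}\label{X1}
\dot X+cD\lesssim1+X+I+K .
\end{equation}

\emph{Step 2: the term $I$.} Let $\eta=(2+\|\chi\|_2)^{-1}$ and $\sigma=\nu/(\rho+\eta^2)$. By \eqref{nu}, the set $\{|\psi|\le\eta\}$ contributes at most $C\eta\|\xi\|_\infty^2X\lesssim X$ to $I$. Its complement contributes at most $2\int\sigma|\xi|^2|\chi|^2$. Integrating $\partial_x\big(\sigma|\xi|^2\,\xi\cdot\chi\big)$ over $\T$ gives
\[
\int\sigma|\xi|^2|\chi|^2\le\int\sigma|\xi|^3|\nabla\chi|+\int|\sigma_x||\xi|^3|\chi| .
\]
By \eqref{nu}, $|\sigma_x|\lesssim|\xi|$ and $\sigma^2/\nu\lesssim(|\psi|+\eta)^{-1}$. So \eqref{ineq2} yields $I\lesssim X+K+(D\,K|\log\eta|)^{1/2}$. Together with \eqref{X1} and $K\le\|\xi\|_8^4\|\chi\|_2$, this gives
\begin{equation}\label{X2}
\dot X+c(D+I)\lesssim1+X+X^{1/2}\log(2+X)\,\|\xi\|_8^4 .
\end{equation}

\emph{Step 3: dispersion.} Let $[0,T']\subset[0,T]$ be an interval of existence, and set
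\[
\lambda^2=4+\sup_{[0,T']}X+\int_0^{T'}(D+I)\,\dd t .
\]
We have $\|V\|_\infty+|\dot\vt|\lesssim\|E\|_1\lesssim\lambda$. Hence $|\vt|\lesssim\lambda$ and $\|\xi\|_{H^1}\lesssim\lambda$. Also $\|G\|_2^2\lesssim1+I+\|\xi\|_6^6\lesssim1+I+X$. Thus \eqref{xi} takes the form
\[
\xi_t=(i\kappa+\eps)\nabla^2\xi+F,\qquad\|F\|_{L^2(0,T';L^2)}\lesssim\lambda .
\]
The propagator of $(i\kappa+\eps)\nabla^2$ from time $t'$ to time $t$ is a Fourier multiplier. It is the product of $e^{i\kappa(t-t')\partial_x^2}$, a translation, a phase, and a Gaussian multiplier that is a contraction of $L^\infty$. Let $\Lambda\ge1$, and let $J$ be a time interval of length at most $1/\Lambda$. Lemma \ref{lem:str} and Duhamel's formula give
\[
\|P_\Lambda\xi\|_{L^4(J;L^\infty)}\lesssim1+\Lambda^{-1/2}\|F\|_{L^2(J;L^2)} .
\]
We have $\|P_\Lambda\xi\|_8^4\le\|P_\Lambda\xi\|_2\|P_\Lambda\xi\|_\infty^3$ and $\|(1-P_\Lambda)\xi\|_8\lesssim\Lambda^{-5/8}\lambda$. Use H\"older's inequality on each $J$ and sum over $O(\Lambda)$ intervals:
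\[
\int_0^{T'}\|\xi\|_8^4\,\dd t\lesssim\Lambda^{3/4}+\Lambda^{-7/4}\lambda^3+\Lambda^{-5/2}\lambda^4 .
\]
For $\Lambda=\lambda^{5/4}$ the right side is $O(\lambda^{15/16})$. Now \eqref{X2} and Gronwall's lemma give $\lambda^2\lesssim1+\lambda^{31/16}\log\lambda$. So $\lambda\le C$, independently of $T'$.
\end{proof}

\subsection{Identification of the limit}
Fix a sample point and a sequence $\eps\to0$ along which $Z_\eps$ is bounded. By Proposition \ref{prop:H2} and the equation, $(\psi_\eps,\vt_\eps)$ is bounded in the spaces of Definition \ref{def:wave}. A subsequence converges in $C([0,T];C^1\times\R)$, and the second derivatives converge weakly.

The system is affine in $\partial_x^2\psi_\eps$, and its coefficients converge boundedly a.e. On $\{\psi\ne0\}$ this is clear. On $\{\psi=0\}$ it follows from \eqref{nu}, because $\psi_x=0$ a.e.\ there. So the limit is a wave solution, and by Section 4.2 it does not depend on the sequence.

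Consequently, for each $M$, the distance between the approximations with parameters $\eps$ and $\eps'$, multiplied by $\mathbf 1_{\{Z_\eps\le M,\,Z_{\eps'}\le M\}}$, tends to zero a.s. By \eqref{Zeps} the approximations are Cauchy in probability, and their limit is adapted. Along an a.s.\ convergent subsequence, Fatou's lemma gives $\liminf Z_\eps<\infty$ a.s. Hence the limit is a.s.\ a wave solution on $[0,T]$. Since $T$ is arbitrary, uniqueness gives a global solution. The last assertion of the theorem follows from uniqueness and Proposition \ref{prop:cont}(1).\qed

\section{Proof of Theorem \ref{thm:nonuniq}}
Set $k=2\alpha-4\in(\frac12,1)$. We perturb a stationary solution with a simple zero, and we show that the perturbed solutions leave it at a rate independent of the size of the perturbation. The substitution $(\psi,\vt)\mapsto(e^{i\pi x}\psi,\vt-\pi/\kappa)$ preserves \eqref{wave}. We may therefore work with antiperiodic functions, $\psi(x+1)=-\psi(x)$, and the estimates of Section 4 are unchanged.

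\medskip\noindent\emph{Step 1: the data.} Let $R\ge0$ minimise $\int_0^1(R_x^2+H(R^2))$ among the functions of $H_0^1(0,1)$ with $\int_0^1R^2=1$. Call the minimum $\cH_*$. Then $R''=(h(R^2)-\lambda_*)R$ for some $\lambda_*\in\R$, $R>0$ in $(0,1)$, and $R'(0)=-R'(1)>0$. The antiperiodic extension of $R$ is of class $C^3$. We multiply all solutions by $e^{i\kappa\lambda_*t}$, which replaces $h$ by $h-\lambda_*$ in \eqref{wave}. Then $(R,0)$ is a stationary wave solution, with $u=0$.

The energy is $\cH=\int(|\DD\psi|^2+H(\rho))$. Since $|\partial_x|\psi||\le|\DD\psi|$, a function of mass one that has a zero satisfies $\cH\ge\cH_*$. Let
\[
\cQ(\Psi)=\int_0^1\big(|\Psi_x|^2+(h(R^2)-\lambda_*)|\Psi|^2\big).
\]
For every $a\in\mathbb C$ and $\Psi\in H^1(0,1)$, an integration by parts gives
\begin{equation}\label{Q}
\cQ(aR+\Psi)=\cQ(\Psi)-2R'(0)\,a\cdot\big(\Psi(0)+\Psi(1)\big).
\end{equation}
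As $R>0$, the form $\cQ$ is coercive on the functions of $H_0^1$ that are $L^2$-orthogonal to $\mathbb CR$. If $\psi$ has mass one and $\Psi(x)=e^{i\kappa\vt x}\psi(x_0+x)$, then
\begin{equation}\label{HQ}
\cH-\cH_*=\cQ(\Psi)+\int_0^1\big[H(|\Psi|^2)-H(R^2)-h(R^2)(|\Psi|^2-R^2)\big]\ge\cQ(\Psi).
\end{equation}

Take $\psi=R+i\eps\varphi$, $\kappa\vt=\eps$ and $x_0=0$, with $\varphi$ real and antiperiodic. Expanding $\Psi$ in $\eps$ and using \eqref{Q},
\[
\cQ(\Psi)=\eps^2\big[\cQ(\varphi+xR)-2R'(0)\varphi(0)\big]+O(\eps^3).
\]
The bracket is negative if $\varphi=-xR+c\cos\pi x$ on $[0,1]$, with $c>0$ small. By density it is negative for some smooth $\varphi$ with $\varphi(0)>0$, which we fix. Approximate $R+i\eps\varphi$ within $\eps^3$ in $H^2$ by a smooth function, and normalise its mass. The integral in \eqref{HQ} is then $o(\eps^2)$. For small $\eps>0$ we have obtained smooth data of mass one with
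\[
\|\psi_0-R\|_{H^2}\lesssim\eps,\qquad\vt_0=\eps/\kappa,\qquad\cH<\cH_* .
\]
They have no zero. Let $(\psi,\vt)$ be the solution given by Theorem \ref{thm:local}. Its energy stays below $\cH(0)<\cH_*$, so by compactness $|\psi|$ stays bounded away from zero. By Proposition \ref{prop:cont}(1) the solution is global. All constants below are independent of $\eps$.

\medskip\noindent\emph{Step 2: uniform bounds.} Let $B=\min|\psi|$, attained at $x_0$. Fix $M$ large and $\eps_0$ small. As long as
\begin{equation}\label{boot5}
\|\psi\|_{H^2}\le M,\qquad\|\psi-R\|_{C^1}+|\vt|\le\eps_0,
\end{equation}
we may take $x_0$ close to $0$, and $|\psi|\simeq r:=B+|x-x_0|$ for $|x-x_0|\le\frac12$. The functions $r^{k-1}$ and $r^{2\gamma-3}$ are bounded in $L^2$, and so are $E$ and $\psi_t$. By \eqref{ord2}, $y=\psi_{xx}$ satisfies the equation of Lemma \ref{lem:basic} with $G=0$ and
\[
|f|\lesssim\sqrt\nu\,(|y_x|+|y|^2)+|y|+1+r^{k-1}+r^{2\gamma-3}.
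\]
With \eqref{omega} we get $\frac{\dd}{\dd t}\int Sy\cdot y\le C_M$. By interpolation, $\psi$ is uniformly continuous in time with values in $C^1$. So \eqref{boot5} holds on an interval $[0,T_0]$ independent of $\eps$.

Put $\phi=\psi-R$ and $e(t)=\sup_{[0,t]}(\|\phi\|_{H^1}+|\vt|)$. Then $B+|x_0|\lesssim e$.

\medskip\noindent\emph{Step 3: $\vt$ is comparable to $e$.} Let $\xi=\DD\psi$. At $x_0$ the vectors $\psi$ and $\xi$ are orthogonal, and $\xi$ is close to $R'(0)>0$. Near $x=0$ the curve $x\mapsto\psi(t,x)$ passes above the origin. This is true at $t=0$ because $\varphi(0)>0$, and it persists because $\psi$ never vanishes. So $m=2\kappa\Im(\bar\psi\xi)$ satisfies $-m(x_0)\simeq B$. Write
\[
m-m(x_0)=2\kappa\Im\big[\bar\psi(x_0)(\xi-\xi(x_0))\big]+2\kappa\Im\big[(\bar\psi-\bar\psi(x_0))\xi\big].
\]
Since $R$ is real, Hardy's inequality gives
\[
|m-m(x_0)|\lesssim Br^{1/2}+r\mathsf g,\qquad\|\mathsf g\|_2\lesssim e .
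\]
With $\xi/\psi=z_1+iz_2$ we compute
\[
E=(\rho^{\alpha-2}qm)_x-\big(\mathsf w+O(r^{k-1}|\DD^2\psi|)\big)m,\qquad\mathsf w=2\rho^{\alpha-2}\big((2\alpha-3)z_1^2+z_2^2\big).
\]
Here $0\le\mathsf w\lesssim r^{k-2}$, and $\mathsf w\simeq r^{k-2}$ near $x_0$. Thus $-m(x_0)\int\mathsf w\simeq B^k$. Because $k>\frac12$,
\[
\|\rho^{\alpha-2}qm\|_2+\|\mathsf w\,(m-m(x_0))\|_1+\|r^{k-1}m\,\DD^2\psi\|_1\lesssim e .
\]
It follows that
\[
\|E\|_{H^{-1}}\lesssim B^k+e,\qquad\dot\vt\ge cB^k-Ce .
\]
Apply \eqref{diff} with $\tp=R$. Then $\tilde E=0$, and $\varrho^{k-1}\le|R|^{k-1}\in L^2$. Gronwall's lemma gives
\[
e(t)+\Big(\int_0^td^2\Big)^{1/2}\lesssim\eps+\int_0^tB^k,\qquad\text{while}\qquad\vt(t)\ge c\Big(\eps+\int_0^tB^k\Big)-Ct\,e(t).
\]
After decreasing $T_0$, we obtain
\begin{equation}\label{comp}
\vt(t)\simeq e(t),\qquad\int_0^t(B^k+d)\lesssim e(t).
\end{equation}

\medskip\noindent\emph{Step 4: the time integral of $\vt$ is of higher order.} At a fixed time, decompose the function $\Psi$ of \eqref{HQ} as $aR+\Psi_1+\Psi_2$. Here $\Psi_2$ is affine with the boundary values of $\Psi$, and $\Psi_1\in H_0^1$ is orthogonal to $\mathbb CR$. We have $\|\Psi_2\|_{H^1}\lesssim B$ and $|a-1|\lesssim e$. By antiperiodicity, $|\Psi(0)+\Psi(1)|=B|1-e^{i\kappa\vt}|\lesssim Be$. Since $\cQ(\Psi)<0$, \eqref{Q} and coercivity give $\|\Psi-aR\|_{H^1}^2\lesssim Be$. Using antiperiodicity again, on $|x-x_0|<1$,
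\[
\psi(x)=a\exp\big(-i\kappa\vt\,(x-x_0+\mathbf 1_{x<x_0})\big)R(x-x_0)+O_{H^1}\big(\sqrt{Be}\big).
\]
The main term has a corner of size $\vt$ at $x_0$. Without the indicator function, it differs from $R$ by $O(e)$ in $C^2$. Hence, for $0<l\le\frac12$,
\begin{equation}\label{kink}
\frac{\phi(l)-2\phi(0)+\phi(-l)}l=i\kappa R'(0)\,\vt+O\Big(el+\frac{e^2}l+\sqrt{\frac{Be}l}\Big).
\end{equation}

On the other hand, \eqref{diff0} and \eqref{comp} give $\|\int_0^t\phi_{xx}\|_2\lesssim e(t)$. So the integral over $[0,t]$ of the left side of \eqref{kink} is $O(l^{1/2}e(t))$. Also $\int_0^tB\lesssim e(t)^{1-k}\int_0^tB^k\lesssim e(t)^{2-k}$. Choose $l=e(t)^{(1-k)/2}$ and set $\delta=(1-k)/4$. Then
\[
\int_0^te\lesssim\int_0^t\vt\lesssim e(t)^{1+\delta}.
\]

\medskip\noindent\emph{Step 5: conclusion.} The function $Z(t)=\int_0^te$ is positive for $t>0$ and satisfies $\dot Z\ge cZ^{1/(1+\delta)}$. Hence $Z(t)\ge ct^{1+1/\delta}$. By \eqref{comp} and the monotonicity of $e$,
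\[
\vt(t)\ge c\,t^{1/\delta}\qquad\text{on }[0,T_0],\text{ uniformly in }\eps .
\]
Let $\eps\to0$. By \eqref{boot5}, a subsequence converges as in Section 4.5. The only unbounded coefficient is $\mathsf a_1(\psi)$ in $E$. It is bounded in $L^2$ and converges a.e., since the limit has at most one zero at each time. So the limit is a wave solution with datum $(R,0)$, and $\vt(t)>0$ for $t>0$. In particular $E\not\equiv0$, so its velocity is not identically zero, unlike that of the stationary solution.\qed

\section{Proof of Theorem \ref{thm:vacuum}}
The last assertion of the theorem is Proposition \ref{prop:cont}(1). For the other two, we show that $\psi$ stays close to a fixed smooth profile $\psi_*$ until it acquires a zero. Throughout this section $\alpha>1$ and $t<\tau$.

\subsection{Estimates near a profile}
We use the Besov space $\cB=B^{1/2}_{2,1}(\T)=(L^2,H^1)_{1/2,1}$. It is a Banach algebra, and $W^{1,p}\subset\cB\subset C^0$ for every $p>1$.

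\begin{lemma}\label{lem:B}
Suppose that $|\psi|$, $|N|$, $|N_x|$ and $\int_0^t\|\omega\|_\infty$ are bounded. If
\begin{equation}\label{lin}
y_t=\cA y_{xx}+(\mathsf b-N)y_x+f,
\end{equation}
then $\|y(t)\|_\cB\lesssim\|y(0)\|_\cB+\int_0^t\|f\|_\cB$.
\end{lemma}

\begin{proof}
The equation is parabolic, so it has an evolution operator. Let $f=0$, and note that $|\cA_x|+|\mathsf b|\lesssim\nu|\psi_x/\psi|$. Apply Lemma \ref{lem:basic} to $y$, with source $(\mathsf b-\cA_x)y_x$. Apply it also to $y_x$, with $G=\mathsf by_x$ and source $-N_xy_x$. By Gronwall's lemma the evolution operator is bounded on $L^2$ and on $H^1$. Interpolation and Duhamel's formula give the claim.
\end{proof}

Let $y=\psi_{xx}-\psi_*''$. By \eqref{ord2}, it solves \eqref{lin} with $f=f_0+f_1$, where $f_0$ is the part of $\nu\psi P$ with $j_1=4$. Suppose that, for some $n\in\{1,2\}$, $l\in(0,1]$ and $x_0\in\T$,
\begin{equation}\label{shape}
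|\psi|\simeq r^n,\qquad|\psi_x|\lesssim r^{n-1},\qquad\|\psi_{xx}\|_\cB+\|N\|_{C^4}\lesssim1,\qquad r=l+\operatorname{dist}(x,x_0).
\end{equation}
We say that a function $c$ has \emph{order} $\sigma$ if $|c|+r|c_x|\lesssim r^\sigma$. Orders add under multiplication. Taking $p$ close to $1$, we get $\|c\|_\cB\lesssim\|c\|_{W^{1,p}}\lesssim1+l^{\sigma-\iota}$ for any fixed $\iota>0$.

The functions $\psi^{\pm1}$, $\psi_x/\psi$ and $\nu$ have orders $\pm n$, $-1$ and $\sigma_0=2n(\alpha-1)$. So the coefficient of the $j_2$ factors $\psi_{xx}$ in a monomial of $\nu\psi P$ has order $\sigma_0+n-j_1-nj_2$. This is at least $\sigma_0-2$, except for $f_0$ when $n=1$. The coefficients in $(h\psi)_{xx}$ have order at least $0$ if $n=2$, and at least $2\gamma-3$ if $n=1$. The matrix $\mathsf b$ has order $\sigma_0-1$. Finally $|E|\lesssim r^{\sigma_0-3}$, and $\|V\|_\cB+|\dot\vt|\lesssim\|E\|_p$. Since $\cB$ is an algebra, we conclude that
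\begin{equation}\label{sizes}
\begin{aligned}
\|\omega\|_\infty+\|V\|_\cB+|\dot\vt|&\lesssim1+l^{\sigma_0-2-\iota},\\
\|f_0\|_\cB+\|f_1\|_\cB&\lesssim1+l^{\sigma_0-2-\iota}&&\text{if }n=2,\\
\|f_1\|_\cB&\lesssim1+l^{\sigma_0-2-\iota}+l^{2\gamma-3-\iota}&&\text{if }n=1 .
\end{aligned}
\end{equation}

\subsection{A double zero: proof of (1)}
Let $\psi_*=\pi^{-2}\sin^2\pi x$, and consider the data
\[
\psi_0=\psi_*+\eps(\theta-i),\qquad\vt_0=0,\qquad\theta\in[-1,1].
\]
By uniqueness, $\psi$ is even in $x$ and $\vt=0$. Write $\psi(t,0)=\zeta=\zeta_1-i\zeta_2$. Fix a small $\eps_0$ and take $\eps$ much smaller. Consider the maximal time interval on which
\[
\|y\|_\cB\le\eps_0,\qquad|\zeta_1|\le\zeta_2\le2\eps .
\]
There $\zeta_2>0$, because $\psi\ne0$. By evenness $|\psi-\psi_*-\zeta|\lesssim\eps_0x^2$ for $|x|\le\frac12$. Also $|\psi_*+\zeta|\simeq\zeta_2+x^2$. So \eqref{shape} holds with $n=2$, $x_0=0$ and $l=\sqrt{\zeta_2}$. Since $\sigma_0>0$, the quantities in \eqref{sizes} are $O(\zeta_2^{-1+\delta})$ for some small $\delta>0$. Evaluating \eqref{ord0} at $x=0$ gives
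\begin{equation}\label{zeta}
\dot\zeta=2i\kappa+O(\eps_0+\eps^\delta).
\end{equation}
Thus $\dot\zeta_2\le-\kappa$, and $\int\zeta_2^{-1+\delta}\,\dd t\lesssim\eps^\delta$. Lemma \ref{lem:B} gives $\|y\|_\cB\lesssim\eps^\delta$, which is less than $\eps_0$. Hence the interval can end before $\tau$ only by an exit through one of the rays $\zeta_1=\pm\zeta_2$.

By \eqref{zeta}, every contact with these rays is a transversal exit. By Remark \ref{rem:stab}, the sets of $\theta$ leading to an exit through the right ray and through the left ray are both open in $[-1,1]$. They are disjoint, and they contain $1$ and $-1$ respectively. By connectedness, some $\theta$ belongs to neither. For this $\theta$ we have $0<\zeta_2(t)\le\eps-\kappa t$ on $[0,\tau)$, so $\tau\le\eps/\kappa$.\qed

\subsection{A simple zero: proof of (2)}
Let $\psi_*\in C^\infty(\T;\mathbb C)$ vanish only at $0$, with $\psi_*'(0)=1$ and $\kappa\psi_*''(0)=-1$. If $\psi$ is close to $\psi_*$ in $C^1$, then $\Re\psi$ has a unique zero $x_0$ near $0$. We set $B=\Im\psi(x_0)$.

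\begin{proposition}\label{prop:stable}
Let $\alpha>\frac74$. There is $C$ such that the following holds for all small $\eps$. If $\|\psi_0-\psi_*\|_{H^3}\le\eps$, $B(0)>0$, $|\vt_0|\le1$, and $\|\cN(t)\|_{C^4}\le1$ for $t\le C\eps$, then $\tau\le C\eps$.
\end{proposition}

\begin{proof}
Fix a small $\eps_0$. Consider the maximal subinterval of $[0,C\eps]\cap[0,\tau)$ on which
\begin{equation}\label{boot6}
\|\psi-\psi_*\|_\infty+\|y\|_\cB+|\vt-\vt_0|\le\eps_0 .
\end{equation}
There $\psi$ is close to $\psi_*$ in $C^2$, $0<B\lesssim\eps_0$, and \eqref{shape} holds with $n=1$ and $l=B$. Choose a small $\delta>0$ with $\sigma_0\ge\frac32+2\delta$ and $\gamma\ge1+\delta$. By \eqref{sizes} and \eqref{ord0},
\[
\|\omega\|_\infty+\|V\|_\cB+|\dot\vt|\lesssim B^{-1/2+\delta},\qquad\|f_1\|_\cB\lesssim B^{-1+\delta},\qquad|\psi_t|\lesssim1+B^{-1/2+\delta}r .
\]
At $x_0$ we have $\psi_x=1+o(1)$ and $\psi_t=-i-N+o(1)$ as $\eps_0\to0$. Therefore
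\[
\dot B=\Im\psi_t-\frac{\Im\psi_x}{\Re\psi_x}\Re\psi_t\in[-2,-\tfrac12].
\]
So the interval has length at most $2B(0)\lesssim\eps$, and $\int B^{-1+\delta}\,\dd t\lesssim\eps^\delta$.

The term $f_0$ has order $-\frac32+2\delta$, which is too singular to be integrated directly. We remove it with the corrector
\[
\Gamma=(i\kappa)^{-1}\mathcal Gf_0,\qquad\mathcal G=(B^{-1}-\partial_x^2)^{-1}.
\]
On $L^p$ the operator $\partial_x^j\mathcal G$ has norm $O(B^{1-j/2})$ for $j=0,1,2$. For $p$ close to $1$ we have $\|f_0\|_p\lesssim B^{-1/2+\delta}$. Hence
\[
\|\Gamma\|_\cB\lesssim B^\delta,\qquad\|\Gamma_x\|_\cB\lesssim B^{-1/2+\delta}.
\]
The function $f_0$ depends only on $(\psi,\psi_x)$. By the chain rule, $\partial_tf_0=\partial_x(\mathsf c_1\psi_t)+\mathsf c_2\psi_t$ with $|\mathsf c_1|\lesssim r^{-3/2+2\delta}$ and $|\mathsf c_2|\lesssim r^{-5/2+2\delta}$. So $\|\mathsf c_1\psi_t\|_p\lesssim B^{-1/2+\delta}$ and $\|\mathsf c_2\psi_t\|_p\lesssim B^{-3/2+\delta}$. Since $\partial_t\mathcal G=\dot BB^{-2}\mathcal G^2$, we get $\|\Gamma_t\|_\cB\lesssim B^{-1+\delta}$.

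Now $y-\Gamma$ solves \eqref{lin} with source
\[
f_1+B^{-1}\cA\Gamma-\nu\Pi\big((i\kappa)^{-1}f_0\big)+(\mathsf b-N)\Gamma_x-\Gamma_t .
\]
The third term has positive order, and $\cA$ and $\mathsf b$ are bounded in $\cB$. So the source is $O(B^{-1+\delta})$ in $\cB$, and Lemma \ref{lem:B} gives $\|y\|_\cB\lesssim\eps^\delta$. The bounds on $\psi_t$ and $\dot\vt$ show that the other two terms of \eqref{boot6} are also $O(\eps^\delta)$. Thus \eqref{boot6} is never saturated. If $C$ is large, the interval must end at $\tau$.
\end{proof}

It remains to steer the solution into the open set of Proposition \ref{prop:stable}. The noise is independent of $\mathfrak F_0$, so we may assume that the datum is deterministic. Choose $\psi_*$ as above with $\int|\psi_*|^2=\int\rho_0$, and choose $\eps$ with $C\eps\le T/2$. For small $\eps'>0$, let $\psi_1$ be the positive multiple of $\psi_*+i\eps'$ with the same mass. Then $\|\psi_1-\psi_*\|_{H^3}\le\eps/2$ and $B>0$. Let $(\rho_1,m_1)$ be the density and the momentum of $(\psi_1,0)$.

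We construct a reference solution $(\bar\rho,\bar u)$ on $[0,T/2]$. On a short interval $[0,t_1]$ it is the unforced solution, which is smooth at $t_1$ by Remark \ref{rem:stab}. On $[t_1,T/2]$ let $\bar\rho$ be any smooth positive continuation of constant mass with $\bar\rho=\rho_1$ and $\bar\rho_t=-\partial_xm_1$ at $T/2$. Set $\bar\rho\bar u=-\partial_x^{-1}\bar\rho_t+c(t)$, where $c$ interpolates between the two total momenta. The continuity equation holds by construction. The momentum equation defines a path $\bar\cN$, which is continuous in $t$, smooth in $x$, and zero on $[0,t_1]$. We extend it by a constant to $[T/2,T]$.

By non-degeneracy, the Gaussian law of $\cN$ has full support in the space of continuous $H^{s+2}$-valued paths that start at $0$. So $\cN$ is as close to $\bar\cN$ as we wish with positive probability. On this event, Remark \ref{rem:stab} shows that $\tau>T/2$ and that $(\rho,u)(T/2)$ is close to $(\rho_1,m_1/\rho_1)$ in $H^4\times H^3$. Restart at time $T/2$, with the noise $\cN(T/2+\cdot)-\cN(T/2)$. The state at that time has a representative $(\psi,\vt)$ close to $(\psi_1,0)$ in $H^3\times\R$. Proposition \ref{prop:stable} then gives $\tau\le T$.\qed

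\appendix
\section{Appendix}
The first lemma is a pathwise Gronwall lemma, stated with the conventions of Section 3.

\begin{lemma}\label{lem:gron}
Let $X,D,a\ge0$ be progressively measurable, with $X$ continuous, and suppose that $\cL X+D\le a(1+X)$. If $a$ is integrable, then $X$ is bounded and $D$ is integrable.
\end{lemma}

\begin{proof}
Let $A_t=\exp(-\int_0^ta)$. Then $A_t(1+X_t)+\int_0^tAD$ is a nonnegative local supermartingale. By the maximal inequality its paths are a.s.\ bounded.
\end{proof}

The next inequalities control the singular integrals near the zeros of $\psi$.

\begin{lemma}\label{lem:ineq}
Let $\psi\in H^2(\T;\mathbb C)$, $c\in\R$, $\xi=(\partial_x+ic)\psi$, $\chi=(\partial_x+ic)\xi$ and $b=\Im(\xi/\psi)$. Let $j\ge2$ be an integer, and set $K_j=\int|\xi|^{j-2}|\chi|$. For $0<\eta\le\frac12$ and $0<\delta<1$,
\begin{align}
\int|\psi|\,b^2|\xi|^{j-2}&\lesssim K_j,\label{ineq1}\\
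\int\frac{|\xi|^j}{|\psi|+\eta}&\lesssim|\log\eta|\,K_j,\label{ineq2}\\
\int|\psi|^{-1+\delta}|\xi|^j&\lesssim K_j .\label{ineq3}
\end{align}
The constants depend only on $j$, $\delta$ and a bound for $\|\psi\|_\infty$.
\end{lemma}

\begin{proof}
Let $f=(|\psi|^2+\eta^2)^{1/2}$. Then $f_x=\psi\cdot\xi/f$, so $|f_x|\le|\xi|$, and
\[
|f_{xx}-Z|\le|\chi|,\qquad Z=\frac{|\xi|^2-f_x^2}f\ge\frac{|\psi|^2b^2}f .
\]
Integrating $f_{xx}|\xi|^{j-2}$ by parts gives $\int Z|\xi|^{j-2}\lesssim K_j$. Letting $\eta\to0$ proves \eqref{ineq1}. Next,
\[
\int\frac{f_x^2}f|\xi|^{j-2}=-\int\log f\;\big(f_x|\xi|^{j-2}\big)_x\lesssim|\log\eta|\int(Z+|\chi|)|\xi|^{j-2}.
\]
Adding the two bounds gives \eqref{ineq2}. Integrating \eqref{ineq2} against $\eta^{\delta-1}\dd\eta$ over $(0,\frac12)$ gives \eqref{ineq3}.
\end{proof}

Finally, let $P_\Lambda=\varphi(-i\partial_x/\Lambda)$, where $\varphi\in C_c^\infty(\R)$ is real, even and equal to $1$ near $0$.

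\begin{lemma}[Short-time Strichartz estimate]\label{lem:str}
For $\Lambda\ge1$ and $f\in L^2(\T)$,
\[
\|e^{i\kappa t\partial_x^2}P_\Lambda f\|_{L^4(0,1/\Lambda;L^\infty(\T))}\le C\|f\|_2,
\]
with $C$ independent of $\Lambda$.
\end{lemma}

\begin{proof}
By the dispersive estimate of \cite{BGT}, the kernel of $e^{i\kappa t\partial_x^2}P_\Lambda^2$ is $O(|t|^{-1/2})$ for $|t|\le c/\Lambda$. On $\T$ this also follows from Poisson summation. The $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality give the claim on intervals of length $c/\Lambda$, and a bounded number of these cover $(0,1/\Lambda)$.
\end{proof}

\end{document}
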